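\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}

\begin{document}
\title[Exponential sums beyond the square-root barrier]
{Exponential sums along smooth varieties\\ beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound exponential sums modulo $p^m$ along a smooth variety, with no
non-degeneracy hypothesis, by a new invariant involving the Hessian of the
phase. For a polynomial of degree $d\ge3$ whose leading form has critical
locus of codimension $r$, the best known decay exponent was $r/(2(d-1))$.
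We obtain $2r/(3(d-1))$ for each fixed prime, and uniformly for moduli that
are cubes. For cubic polynomials this is the optimal exponent $r/3$
conjectured by Cluckers and Nguyen. Uniformly in all moduli we obtain
$9r/28$ for $d=3$ and $2r/(3d-1)$ for $d\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\mathbb Q_p$, with valuation ring $\OO$,
uniformizer $\pi$ and residue field $\mathbb F_q$. Let $\psi$ be an additive
character trivial on $\OO$ but not on $\pi^{-1}\OO$. Throughout, $z\in K$ has
$\ord z=-m$ with $m\ge1$, and $x_+=\max(x,0)$.

Let $V$ be a smooth variety of pure dimension $n$, and let $f$ be a regular
function on $V$, nonconstant on every component. To avoid trivialities, assume
that $f$ has a geometric critical point. We consider two settings.

In the \emph{local setting}, $V$ and $f$ are defined over $K$, $\omega$ is a
nowhere vanishing $n$-form, and $\Phi$ is locally constant with compact support
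on $V(K)$. For example, $\omega$ may be the Gel'fand--Leray form of a smooth
complete intersection. Put
\[
E_\Phi(z)=\int_{V(K)}\Phi\,\psi(zf)\,|\omega|,\qquad
Z_\Phi(s,\chi)=\int_{V(K)}\Phi\,\chi(\operatorname{ac}f)\,|f|^s\,|\omega| .
\]
The \emph{nontrivial poles} are the poles of $(1-q^{-1-s})Z_\Phi(s,1)$ and of
$Z_\Phi(s,\chi)$ for $\chi\neq1$.

In the \emph{global setting}, $V$ and $f$ are defined over a number field. We
fix a model and let $K$ be any $p$-adic field containing that number field,
with $p$ large. Put
\[
E(z)=q^{-mn}\sum_{x\in V(\OO/\pi^m)}\psi(zf(x)).
\]
A bound is \emph{uniform} if it holds for all $p>p_0$, where $p_0$ and the
implied constant are independent of $K$ and $z$.

\subsection*{Known results}
Z\'u\~niga-Galindo \cite{ZG} proved
$E_\Phi(z)\ll m^{n-1}q^{\gamma m}$ for smooth complete intersections. He assumed
Newton non-degeneracy and $\gamma>-1$, where $\gamma$ is read from the Newton
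polyhedra. Segers and Z\'u\~niga-Galindo \cite{SZ} removed the non-degeneracy
hypothesis. In both papers the decay exponent is at most $1$ and the constant
depends on $K$.

More is known for $V=\mathbb A^n$. Let $J$ be the Jacobian ideal of $f$, let
$\Delta=\prod_c(f-c)$ with $c$ running over the critical values, and put
\[
\lambda(f)=\lct\bigl((\Delta)+J^2\bigr)\ \ge\ \lct(\Delta).
\]
Cluckers, Musta\c t\u a and Nguyen \cite{CMN} proved a uniform bound for $m\ge2$
with exponent $\lct(\Delta)\le1$. Extending work of Cluckers, Koll\'ar and
Musta\c t\u a, Nguyen \cite[Theorem B]{N} obtained every exponent below
$\lambda(f)$ for each fixed $K$.

Now let $f\in\mathbb Z[x_1,\dots,x_n]$ have degree $d$, and let $r$ be the
codimension in $\mathbb C^n$ of the critical locus of its leading form $f_d$. Put
\[
S_f(N)=\max_{(a,N)=1}\Bigl|N^{-n}\sum_{x\bmod N}e^{2\pi i a f(x)/N}\Bigr|.
\]
Igusa's conjecture, in the form given by Cluckers and Nguyen \cite{CN}, is
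\begin{equation}\label{conj}
S_f(N)\ll_{f,\varepsilon}N^{-r/d+\varepsilon}.
\end{equation}
The example $x_1^d+\dots+x_r^d$ shows that this exponent cannot be improved.
The conjecture is known if $d=2$, if $r\le d$, if $n\le4$, if $f$ is Newton
non-degenerate, or if $N$ is free of $(d+2)$-th powers \cite{CN}. For weighted
homogeneous isolated singularities see \cite{NY}. The best general result is
Nguyen's \cite[Theorem C]{N}, recorded also in the survey \cite{C}:
\begin{equation}\label{nguyen}
S_f(N)\ll_{f,\varepsilon} N^{-\frac{r}{2(d-1)}+\varepsilon}.
\end{equation}
To my knowledge, \eqref{conj} was open for cubic polynomials even when $N$ runs
over the powers of a single prime.

\subsection*{New results}
A \emph{valuation} means $v=j\ord_E$, where $j\in\mathbb Q_{>0}$ and $E$ is a
prime divisor on a smooth birational model $Y\to V$ over the algebraic closure.
It is \emph{integral} if $j\in\mathbb Z$. Its log discrepancy is
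$A(v)=j(1+\ord_EK_{Y/V})$.

Let $e_1(v),\dots,e_n(v)\in[0,\infty]$ be the valuations of the elementary
divisors of the Hessian matrix of $f$ in \'etale coordinates, and put
\[
D_w(v)=\sum_i\bigl(w-e_i(v)\bigr)_+ .
\]
The Hessian modulo $J$ is an intrinsic bilinear form, so $D_w(v)$ is independent
of the coordinates when $w\le v(J)$. Define
\[
\sigma(f)=\inf\Bigl\{A(v)-\tfrac12D_{1/3}(v)\ :\ v(\Delta)\ge1,\ v(J)\ge\tfrac23\Bigr\}.
\]

\begin{mainthm}\label{A}
\begin{enumerate}
\item We have $\sigma(f)\ge\lambda(f)$.
\item In the local setting, $E_\Phi(z)\ll m^{n-1}q^{-\sigma(f)m}$, and every
nontrivial pole has real part at most $-\sigma(f)$.
\item In the global setting, $E(z)\ll m^nq^{\,n/6-\sigma(f)(m-1)}$ uniformly
for $m\ge2$.
\end{enumerate}
\end{mainthm}

The next two theorems give explicit exponents.

\begin{mainthm}\label{B}
Let $1\le r\le n$ and let $M\ge3$ be real. Suppose that through each geometric
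critical point of $f$ there is a smooth $r$-dimensional germ on which some $r$
elements of $J$ generate an ideal of colength at most $M^r$. Then
$\sigma(f)\ge 2r/(3M)$. In the global setting, uniformly for $m\ge2$,
\[
E(z)\ll m^n q^{-r\max(1,\ \lfloor 2m/3\rfloor/M)}\le m^nq^{-\frac{2r}{3M+2}m}.
\]
\end{mainthm}

For example, suppose the critical points of $f$ on $V$ are isolated, with Milnor
numbers at most $\mu$. Then one can take $r=n$ and $M=\max(3,\mu^{1/n})$.

\begin{mainthm}\label{Cthm}
Let $f\in\mathbb Z[x_1,\dots,x_n]$ have degree $d\ge3$, and let $r$ be the
codimension of the critical locus of $f_d$.
\begin{enumerate}
\item We have $\sigma(f)\ge\frac{2r}{3(d-1)}$. The bound
$S_f(N)\ll N^{-\frac{2r}{3(d-1)}+\varepsilon}$ holds as $N$ runs over all
cubes, and also as $N$ runs over the powers of any fixed prime.
\item If $d\ge4$, then $S_f(N)\ll N^{-\frac{2r}{3d-1}+\varepsilon}$ for all $N$.
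\item If $d=3$, then for all $N$
\[
S_f(N)\ll N^{-r/3+\varepsilon}N_1^{r/12}N_2^{r/24}\le N^{-9r/28+\varepsilon}.
\]
Here $N_j$ is the product of the primes $p$ with $\ord_pN\ge5$ and
$\ord_pN\equiv j\pmod 3$.
\end{enumerate}
\end{mainthm}

Thus \eqref{nguyen} is improved in every degree $d\ge3$. For all cubic
polynomials, \eqref{conj} holds for cube moduli and for each fixed prime,
including the primes of bad reduction. All nontrivial poles of a cubic polynomial
have real part at most $-r/3$. This is the strong monodromy conjecture in the
range $\operatorname{Re}s>-r/3$, which \cite[\S2]{CN} derived conditionally on
\eqref{conj}.

We do not prove \eqref{conj} in full. For cubics the remaining gap is the factor
$N_1^{r/12}N_2^{r/24}$.

\subsection*{Method}
Classical stationary phase linearizes $f$ on balls of radius $q^{-m/2}$. We use
balls of radius $q^{-m/3}$, on which the phase is quadratic. This device is
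familiar from the treatment of cube-full moduli in the circle method, for
instance by Heath-Brown and Hooley. It forces the gradient to vanish to order
$2m/3$, at the cost of a weight depending on the Hessian.

The main new step is to show that this weight does not affect the final exponent
(Lemmas \ref{param}--\ref{quadrics}). Lemma~\ref{mult} is in the spirit of the
multiplicity inequalities of de~Fernex--Ein--Musta\c t\u a and Demailly--Pham.
The determinant in Lemma~\ref{quadrics} is suggested by the relation between
resultants and transfinite diameter due to DeMarco and Rumely.

\section{Stationary phase at the cube root}

Put
\begin{equation}\label{Rgw}
R=\lceil m/3\rceil,\qquad g=m-R=\lfloor 2m/3\rfloor,\qquad w=m-2R,
\end{equation}
so that $g\le2R$ and $w\le g/2\le R$. Put $\iota=\ord 2$. At a $p$-adic point we
define $e_i$ and $D_w$ from the Hessian at that point.

\begin{lemma}\label{phase}
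Let $F\in\OO[[y_1,\dots,y_n]]$ and $I(z)=\int_{(\pi\OO)^n}\psi(zF)\,dy$. Then
\begin{equation}\label{sp1}
|I(z)|\le q^{n\iota}\int_{\ord\nabla F\ge g-2\iota}q^{D_w(y)/2}\,dy .
\end{equation}
Let $\kappa\ge3\iota+1$. The average of $I(az)$ over $a\in1+\pi^\kappa\OO$
satisfies the same bound, with the extra condition $\ord F\ge m-\kappa$ in the
domain of integration.
\end{lemma}

\begin{proof}
Let $L=\pi^{R+\iota}\OO^n$, and let $I_B(z)$ be the integral over a coset
$B=y+L$. For $h\in\pi^R\OO^n$ we have
\[
F(y+h)\equiv F(y)+\ell\cdot h+Q(h)\pmod{\pi^m}.
\]
Here $\ell=\nabla F(y)$, and $Q$ is an integral quadratic form whose polar form is
the Hessian $H$ at $y$. Put $\Lambda=\{h\in L:Hh\in\pi^{g-\iota}\OO^n\}$.
Differencing gives
\[
|I_B(z)|^2=\vol(L)\int_\Lambda\psi\bigl(z(\ell\cdot h+Q(h))\bigr)\,dh,
\]
and the integrand is a character of $\Lambda$.

Suppose $I_B(z)\ne0$. Then this character is trivial, so
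\[
|I_B(z)|=\vol(\Lambda)\,[L:\Lambda]^{1/2}\le\vol(\Lambda)\,q^{D_w(y)/2}.
\]
Comparing $h$ with $-h$ gives $\psi(2z\ell\cdot h)=1$ on $\Lambda$. By duality,
$2\ell\in\pi^{g-\iota}\OO^n+HL$. Hence $\ell+Hh_0\in\pi^{g-2\iota}\OO^n$ for some
$h_0\in\pi^R\OO^n$. Put $y'=y+h_0$. As $2R\ge g$, we have
$\ord\nabla F\ge g-2\iota$ on $y'+\Lambda$.

As $w\le R$, the function $D_w$ is constant on $y+\pi^R\OO^n$. Therefore
$|I_B(z)|\le\int_{y'+\Lambda}q^{D_w/2}$. Each point lies in at most $q^{n\iota}$
of the sets $y'+\Lambda$, and \eqref{sp1} follows.

Next let $b\in1+\pi^{2\iota+1}\OO$. Expand $F$ at $y'$, so that $h$ runs over
$L-h_0$. Multiplication by $b$ preserves this coset, and
$z(b-1)\nabla F(y')\cdot h\in\OO$. Substituting $h\mapsto h/b$ gives
\[
I_B(b^2z)=\psi\bigl((b^2-1)zF(y')\bigr)I_B(z).
\]
Every $a\in1+\pi^\kappa\OO$ is such a square. So either $I_B(az)=0$ for all these
$a$, or the formula applies. In the latter case the average of $I_B(az)$ is
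$I_B(z)$ if $\ord F(y')\ge m-\kappa$, and is $0$ otherwise. Finally,
$F\equiv F(y')\pmod{\pi^{m-\iota}}$ on $y'+\Lambda$. This proves the second
assertion.
\end{proof}

\section{Proof of Theorem \ref{A}}

Cover $V$ by finitely many affine charts with \'etale coordinates. In the global
setting each residue disc of $V(\OO)$ lies in a chart. There it is identified
with $(\pi\OO)^n$, and $f$ is an integral power series. So Lemma~\ref{phase}
applies with $\iota=0$.

\begin{lemma}\label{res}
In the global setting, let $a\ge0$, $g\ge1$, $0\le w\le g$ and $X\ge0$. Suppose
that $A(v)-\frac12D_w(v)\ge X$ for all integral $v$ with $v(\Delta)\ge a$ and
$v(J)\ge g$. Then, uniformly in $K$ and in these parameters,
\[
\int_{\{x\in V(\OO):\ \ord\Delta\ge a,\ \ord J\ge g\}}q^{D_w(x)/2}
\ll(1+X+w)^nq^{-X}.
\]
\end{lemma}

\begin{proof}
Work in one chart. Let $\mathfrak h_j$ be the ideal of $j\times j$ minors of the
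Hessian, with $\mathfrak h_0=(1)$. Then $D_w=\max_j(jw-\ord\mathfrak h_j)$.
Take a simultaneous log resolution $Y\to V$ of $\Delta$, $J$ and the nonzero
$\mathfrak h_j$, with divisors $E_i$. It has good reduction for large $p$.

Partition $Y(\OO)$, up to a null set, by the vector $k=(k_i)$ of contact orders
with the $E_i$. At most $n$ of the $k_i$ are nonzero. Let $v_k$ be a monomial
valuation with these weights. It is integral, and
$A(v_k)=\sum k_iA(\ord_{E_i})$. On the piece indexed by $k$, each of our ideals
has the order given by $v_k$.

The corresponding stratum has $O(q^{n-\#\operatorname{supp}k})$ points over
$\mathbb F_q$. By change of variables, the image of the piece in $V(\OO)$
therefore has measure $O(q^{-A(v_k)})$. Its contribution to the integral is
\[
\ll\min\bigl(q^{-X},\ q^{nw/2-A(v_k)}\bigr).
\]
There are $O(T^{n-1})$ vectors $k$ with $A(v_k)=T$. Summing over $T$ proves the
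lemma.
\end{proof}

Write $\sigma=\sigma(f)$. By homogeneity, if $T>0$ is rational,
$v(\Delta)\ge T$ and $v(J)\ge 2T/3$, then
\begin{equation}\label{homog}
A(v)-\tfrac12D_w(v)\ge\sigma T-\tfrac n2\,(w-T/3)_+ .
\end{equation}

\subsection*{Proof of (1)}
We use two facts on arcs from \cite{ELM}. The arcs with contact order $j$ along
$E$ map onto a cylinder of codimension $A(j\ord_E)$. The arcs of order at least
$m$ along an ideal $\mathfrak a$ form a cylinder of codimension at least
$m\lct(\mathfrak a)$.

Let $v$ be as in the definition of $\sigma$, and take $m$ sufficiently divisible.
Let $\mathcal C$ be the cylinder of general arcs attached to $mv$. It has
codimension $mA(v)$. Along $\gamma\in\mathcal C$ we have $\ord\Delta\ge m$ and
$\ord J\ge2m/3$, and the Hessian $H$ can be diagonalized by congruence, with
entries of orders $\epsilon_i=me_i(v)$. Put $D=\sum(m/3-\epsilon_i)_+$.

Consider the fibre $\{\gamma+h:\ord h\ge m/3\}$ of truncation modulo $t^{m/3}$.
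On $\mathcal C$ we must have $\ord Hh\ge2m/3$, so $\mathcal C$ meets the fibre in
codimension at least $D$. The conditions $\ord h_i\ge(m-\epsilon_i)/2$, in the
diagonalizing basis, have codimension $D/2$ in the fibre. By Taylor's formula
they imply $\ord\Delta\ge m$ and $\ord J\ge m/2$ at $\gamma+h$.

Hence the arcs of order at least $m$ along $(\Delta)+J^2$ have codimension at
most $mA(v)-D/2$. So $\lambda(f)\le A(v)-\frac12D_{1/3}(v)$.

\subsection*{Proof of (3)}
Let $p$ be large and $m\ge2$. Residue discs on which $\Delta$ is a unit contain no
critical point modulo $\pi$, so they contribute $0$. On each other disc,
$f\equiv c\pmod\pi$ for a unique critical value $c$, and $c\in\OO$ by Hensel's
lemma.

The integral of $\psi(z(f-c))$ over such a disc is invariant under $z\mapsto az$
for $a\in1+\pi\OO$. Indeed, as in \cite[Theorem 2.1]{D}, on each residue polydisc
of $Y$ above it there are coordinates in which $f-c$ is a constant times a
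monomial whose nonzero exponents are prime to $p$. The absolute value of the
Jacobian is monomial too, and we rescale one coordinate.

Now apply Lemma~\ref{phase} with $\kappa=1$, then Lemma~\ref{res} with $a=m-1$,
and \eqref{homog} with $T=m-1$. This is allowed because $g\ge2(m-1)/3$. Since
$w-(m-1)/3\le1/3$, we obtain (3).

\subsection*{Proof of (2)}
We use Igusa's theory on manifolds \cite[\S\S3--4]{SZ}. Suppose that $f$ has no
nonzero critical value on the support of $\Phi$. Then $Z_\Phi(s,\chi)=0$ for
$\chi$ of large conductor, so $E_\Phi(az)=E_\Phi(z)$ for $a\in1+\pi^\kappa\OO$
with $\kappa$ large. Moreover, for large $m$, $E_\Phi(z)$ is a finite linear
combination of functions $\chi(\operatorname{ac}z)|z|^{s_0}m^j$ with $j\le n-1$.
The exponents $s_0$ that occur are exactly the nontrivial poles.

The part of the support away from the critical fibres contributes $0$ for large
$m$. So we may localize near one critical value, subtract it from $f$, and assume
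the situation just described. For the statement on poles, note that localizing
near $f=0$ changes $Z_\Phi$ by an entire function.

Split the support into finitely many small polydiscs. After rescaling the
coordinates and $f$, Lemma~\ref{phase} applies on each of them. It gives
\[
E_\Phi(z)\ll\int_{\ord\Delta\ge m-O(1),\ \ord J\ge 2m/3-O(1)}q^{D_{m/3}(x)/2},
\]
where $x$ lies in a fixed compact set.

The preimage of this compact set in $Y(K)$ is covered by finitely many monomial
charts. So the proof of Lemma~\ref{res} applies, except that the orders of the
ideals now agree with those given by $v_k$ up to $O(1)$. By \eqref{homog} with
$T=m-O(1)$ we get $E_\Phi(z)\ll m^nq^{-\sigma m}$. Hence every $s_0$ in the
expansion has real part at most $-\sigma$. The expansion then gives the bound
with $m^{n-1}$.\qed

\section{The shape of a valuation, and proof of Theorem \ref{B}}

Let $\kk$ be the algebraic closure of the ground field, $\oo=\kk[[t]]$ and
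$\KK=\kk((t))$. A \emph{box of type $(b_1,\dots,b_r)$}, for integers
$b_1\le\dots\le b_r$, is a tuple $\varphi\in\KK[[u_1,\dots,u_r]]^r$ such that
\[
\varphi(0)=0,\qquad d\varphi(0)=\diag(t^{b_1},\dots,t^{b_r}),\qquad
\partial\varphi/\partial u_j\in t^{b_j}\oo[[u]]^r\quad\text{for all }j.
\]

\begin{lemma}\label{param}
Let $v$ be integral, and let $g$ be an integer with $v(J)\ge g\ge1$. There are a
critical point $x_0$ and integers $0\le b_1\le\dots\le b_n$ with the following
properties.
\begin{enumerate}
\item For $w\le g$,
\begin{equation}\label{shape}
A(v)-\tfrac12D_w(v)\ge\sum_{i=1}^n\Bigl(b_i-\tfrac12\bigl(b_i-(g-w)\bigr)_+\Bigr),
\end{equation}
and every term on the right is nonnegative.
\item Fix local coordinates centred at $x_0$, and let $\Pi\subset\kk^n$ be a
general linear subspace of dimension $r$. There is an affine-linear map
$\mathsf j:\mathbb A^r_\oo\to\mathbb A^n_\oo$ reducing modulo $t$ to a linear
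isomorphism onto $\Pi$, and a box $\varphi$ of type $(b_{n-r+1},\dots,b_n)$, such
that $G\circ\mathsf j\circ\varphi\in t^g\oo[[u]]$ for all $G\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=j\ord_E$. At a general point of $E$ choose coordinates $y$ with
$E=\{y_1=0\}$, and let $x_0$ be the image of this point in $V$. Substitute
$y_1=t^j(1+u_1)$ and $y_i=u_i$ for $i>1$ in the map $Y\to V$. This gives
$\varphi\in\oo[[u_1,\dots,u_n]]^n$ such that $G\circ\varphi$ has $t$-adic order
$v(G)$ for every function $G$ regular at $x_0$.

Up to a unit in its first column, $d\varphi$ is the logarithmic Jacobian matrix
of $Y\to V$ along $E$. Since the point is general, the ideal of $i\times i$
minors of $d\varphi$ is generated by a power of $t$. Write it as
$t^{b_1+\dots+b_i}$. Then $0\le b_1\le\dots\le b_n$ and $\sum b_i=A(v)$.

(1) Differentiating $\nabla f\circ\varphi\equiv0\pmod{t^g}$ gives
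$H\,d\varphi\equiv0\pmod{t^g}$. Work over the discrete valuation ring
$\oo'=\oo[[u]]_{(t)}$. The cokernel of $d\varphi$ has type $(b_i)$. It surjects
onto $\oo'^n/\{h:Hh\equiv0\bmod t^g\}$, which has type $((g-e_i)_+)$. Multiply
both modules by $t^{g-w}$ and compare lengths. This gives
$D_w(v)\le\sum(b_i-(g-w))_+$, which is \eqref{shape}.

(2) Write $d\varphi(0)=U\diag(t^{b_i})U'$ with $U,U'\in GL_n(\oo)$. After a
general $\kk$-linear change of coordinates, the leading principal minors of $U$
are units. Then $U=U_-U_+$, with $U_-$ lower and $U_+$ upper triangular in
$GL_n(\oo)$. Since the $b_i$ are nondecreasing,
$U_+\diag(t^{b_i})\in\diag(t^{b_i})GL_n(\oo)$. Replace $\varphi$ by
$U_-^{-1}(\varphi-\varphi(0))$ and change $u$ linearly. We then have
$\varphi(0)=0$ and $d\varphi(0)=\diag(t^{b_i})$.

We now change $u$ inductively. Suppose that for each $k<i$ the series
$\varphi_k-t^{b_k}u_k$ depends only on $u_1,\dots,u_{k-1}$, and that $t^{b_k}$
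divides $\partial\varphi/\partial u_k$. For $k,l\ge i$, the minor with rows
$1,\dots,i-1,k$ and columns $1,\dots,i-1,l$ equals
$t^{b_1+\dots+b_{i-1}}\partial\varphi_k/\partial u_l$. So $t^{b_i}$ divides
$\partial\varphi/\partial u_l$ for all $l\ge i$. As $\kk$ has characteristic
zero, the series
\[
t^{-b_i}\bigl(\varphi_i(u)-\varphi_i(u_1,\dots,u_{i-1},0,\dots,0)\bigr)
\]
is integral, with linear part $u_i$. Take it as the new coordinate $u_i$. The
earlier columns of $d\varphi$ change by multiples of the $i$-th column, so the
induction continues.

At the end $\varphi$ is a box, and $\varphi_i$ depends only on $u_1,\dots,u_i$.
Set $u_1=\dots=u_{n-r}=0$. The first $n-r$ components vanish, and the others form
the required box. The map $\mathsf j$ undoes the affine change made above. Its
reduction has image $\Pi=\{x_1=\dots=x_{n-r}=0\}$, because $U_-$ is lower
triangular.
\end{proof}

\begin{lemma}\label{mult}
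Let $P_1,\dots,P_r\in\oo[[x_1,\dots,x_r]]$ have reductions generating an ideal of
colength $\mu$, with $0<\mu<\infty$. Let $\varphi$ be a box of type $(b_i)$, with
all $b_i\ge0$. Suppose $P_i\circ\varphi\in t^g\oo[[u]]$ for all $i$, where
$g\ge1$. Then all $b_i\ge1$, and $\prod b_i\ge g^r/\mu$.
\end{lemma}

\begin{proof}
Consider the matrix of $G\mapsto G\circ\varphi$ with respect to the monomials
$x^\alpha$ and $u^\alpha$. It is triangular by degree. Its principal minor on a
finite set $\mathcal T$ of exponents has order
$\sum_{\alpha\in\mathcal T}\langle\alpha,b\rangle$.

By Nakayama's lemma for complete rings, $\oo[[x]]$ is generated over $\oo[[P]]$
by $\mu$ elements $G_1,\dots,G_\mu$. The image of $G_iP^\beta$ is divisible by
$t^{g|\beta|}$. By multilinearity, every minor of size $N$ has order at least the
sum of the $N$ smallest terms of the list $(g|\beta|)_{\beta\in\mathbb N^r}$, with
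each $\beta$ repeated $\mu$ times.

If some $b_i$ were $0$, there would be unit minors of every size, which is
impossible. So the two lists $(\langle\alpha,b\rangle)$ and $(g|\beta|)$ have
counting functions asymptotic to $T^r/(r!\prod b_i)$ and $\mu T^r/(r!\,g^r)$. The
sums of their $N$ smallest terms are asymptotic to
$c_rN^{1+1/r}(\prod b_i)^{1/r}$ and $c_rN^{1+1/r}g\mu^{-1/r}$, with the same
constant $c_r>0$. The first sum is at least the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $v$ be integral with $v(J)\ge g\ge1$, and apply Lemma~\ref{param}. Choose
coordinates at $x_0$ in which the given $r$-dimensional germ is linear. By
semicontinuity, the colength is still at most $M^r$ on a general $\Pi$. By
Lemma~\ref{mult}, the $r$ largest $b_i$ are all at least $1$, and their product
is at least $(g/M)^r$.

For $x>0$ we have $1+\log x\le\min(x,\ \log2+x/2)$. Also $(\log 2)/M<1/4$. Hence,
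for $b>0$,
\[
b-\tfrac12(b-g/2)_+=\min\Bigl(b,\ \frac g4+\frac b2\Bigr)
\ge\frac gM\Bigl(1+\log\frac{Mb}g\Bigr).
\]
Sum over the $r$ largest $b_i$ and use \eqref{shape}. This gives
\begin{equation}\label{key}
A(v)-\tfrac12D_w(v)\ge rg/M\qquad\text{for }w\le g/2 .
\end{equation}
By homogeneity, $\sigma(f)\ge2r/(3M)$.

Now take $g,w$ as in \eqref{Rgw}, with $m\ge2$. Then $g-w\ge1$, so \eqref{shape}
also gives the lower bound $r$. The first bound for $E(z)$ follows from
\eqref{sp1} and Lemma~\ref{res} with $a=0$.

The second inequality is clear if $2m\le3M+2$. Otherwise
$\lfloor2m/3\rfloor/M\ge(2m-2)/(3M)\ge2m/(3M+2)$.
\end{proof}

\section{Boxes on which a system of quadrics is bounded}

For cubic polynomials we need \eqref{key} with $M=2$, and the logarithmic
inequality above fails there. Instead we show that a long box must be curved, and
that curvature makes each long direction count twice.

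\begin{lemma}\label{quadrics}
Let $P_1,\dots,P_r\in\KK[x_1,\dots,x_r]$ have degree $2$. Suppose their quadratic
parts $Q_i$ lie in $\oo[x]$, and that the reductions $\bar Q_i$ have no common
zero in $\kk^r\setminus\{0\}$. Let $\varphi$ be a box of type
$(-\rho_1,\dots,-\rho_r)$ with $P_i\circ\varphi\in\oo[[u]]$ for all $i$. Let
$\ell$ be the number of positive $\rho_i$. Then
\[
\ell\le r/2\qquad\text{and}\qquad 2\sum_{i\le\ell}\rho_i+\sum_{i>\ell}\rho_i\le0 .
\]
\end{lemma}

Equality holds for $P=(t^{-2}x_2-x_1^2,\ x_2^2)$ and
$\varphi=(t^{-1}u_1,\ t^2u_2+u_1^2)$.

\begin{proof}
We may assume $\ell\ge1$.

\emph{Step 1: curvature.}
Put $y_i=t^{-\rho_i}u_i$ for $i\le\ell$. Let $\theta_i(y)$ be the quadratic part
of $t^{\rho_i}\varphi_i(u_1,\dots,u_\ell,0,\dots,0)$, written in the variables
$y$. The coefficient of $u_ju_k$ in $\varphi_i$ has order at least $-\rho_j$. So
$\theta_i\in t\oo[y]$ for $i\le\ell$.

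Write $P=P(0)+Bx+Q(x)$. The linear terms of $P\circ\varphi$ show that
$\tilde B=B\diag(t^{-\rho_i})$ is integral. The quadratic terms in
$u_1,\dots,u_\ell$ show that
\[
\tilde B\,\theta(y)+Q(y,0)\in t\,\oo[y]^r .
\]
Thus each $Q_i(y,0)$ is congruent modulo $t\oo[y]$ to an $\oo$-linear combination
of $\theta_{\ell+1},\dots,\theta_r$.

The forms $\bar Q_i(y,0)$ have no common zero in $\kk^\ell\setminus\{0\}$, and
the same holds for $\ell$ general linear combinations of them. So there is an
$\ell\times(r-\ell)$ matrix $\Lambda$ over $\oo$ such that
$\eta=\Lambda\,(\theta_i)_{i>\ell}$ lies in $\oo[y]^\ell$, and
$\bar\eta_1,\dots,\bar\eta_\ell$ have no common zero other than $0$. In particular
the $\eta_i$ are linearly independent. Hence $\Lambda$ has rank $\ell$, and
$\ell\le r-\ell$.

Put $\Lambda$ in Smith normal form. After multiplying $\eta$ by an element of
$GL_\ell(\oo)$, we may assume that $\Lambda$ consists of the first $\ell$ rows of
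\[
T=\diag(t^{c_1},\dots,t^{c_\ell},1,\dots,1)\,U,\qquad
U\in GL_{r-\ell}(\oo),\quad c_i\ge0 .
\]
Define variables $\zeta,\xi$ on the source and linear coordinates $Y,Z,\Xi$ on
the target by
\[
(\zeta,\xi)=T\,(u_i)_{i>\ell},\qquad Y=(x_i)_{i\le\ell},\qquad
(Z,\Xi)=T\,(t^{\rho_i}x_i)_{i>\ell},
\]
where $\zeta$ and $Z$ have $\ell$ components each. Give $y,\xi,\zeta$ the weights
$2,3,4$ respectively. Then the parts of lowest weight of $Y\circ\varphi$,
$Z\circ\varphi$ and $\Xi\circ\varphi$ are
\begin{equation}\label{initial}
y,\qquad \zeta+\eta(y),\qquad \xi .
\end{equation}
Moreover, for every $G\in\oo[[u]]$,
\begin{equation}\label{coeff}
\ord\bigl(\text{coefficient of }y^\alpha\zeta^\beta\xi^\gamma\text{ in }G\bigr)
\ge\sum_{i\le\ell}(\alpha_i\rho_i-\beta_ic_i).
\end{equation}

\emph{Step 2: a set of Taylor coefficients.}
Let $\delta$ be a large integer. Let $\mathcal W\subset\kk[y,\zeta,\xi]$ be the
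space of polynomials of degree at most $\delta$ in the algebraically independent
elements $y,\ \zeta+\bar\eta(y),\ \xi$. It is graded by weight and has dimension
$\binom{\delta+r}r$.

Totally order the monomials so that those of smaller $\zeta$-degree come first.
Let $\mathcal T$ be the set of first monomials of the nonzero elements of
$\mathcal W$. Taking the coefficients indexed by $\mathcal T$ is an isomorphism
$\mathcal W\to\kk^{\mathcal T}$ that preserves weights.

We claim that $\mathcal T$ contains every $y^\alpha\zeta^\beta\xi^\gamma$ with
\begin{equation}\label{simplex}
\tfrac12(|\alpha|+\ell)+2|\beta|+|\gamma|\le\delta .
\end{equation}
The complete intersection $\kk[y]/(\bar\eta)$ vanishes in degrees above $\ell$. So
$y^\alpha$ is a linear combination of products $y^\epsilon\bar\eta^{\nu}$ with
$|\epsilon|\le\ell$ and $|\epsilon|+2|\nu|=|\alpha|$. Form the same combination of
the products $y^\epsilon(\zeta+\bar\eta)^\nu\zeta^\beta\xi^\gamma$. It lies in
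$\mathcal W$, because $\zeta=(\zeta+\bar\eta)-\bar\eta(y)$ has degree $2$ in the
generators. Its part of lowest $\zeta$-degree is $y^\alpha\zeta^\beta\xi^\gamma$.
This proves the claim.

Since $\alpha$ and $\beta$ have the same number of components, the simplex
\eqref{simplex} contains $\delta^r/r!+O(\delta^{r-1})$ lattice points. So it
accounts for all but $O(\delta^{r-1})$ elements of $\mathcal T$. The remaining
elements have degree at most $2\delta$. Put $S=\delta^{r+1}/(r+1)!$. Then, for
each $i\le\ell$,
\begin{equation}\label{moments}
\sum_{\mathcal T}\alpha_i=2S+O(\delta^r),\qquad
\sum_{\mathcal T}\beta_i=\tfrac12S+O(\delta^r).
\end{equation}

\emph{Step 3: one determinant, computed in two bases.}
Let $\Theta:\KK[x]_{\le\delta}\to\KK^{\mathcal T}$ send $G$ to the coefficients of
$G\circ\varphi$ indexed by $\mathcal T$.

Use first the basis of monomials in $Y,Z,\Xi$. By \eqref{initial} and Step 2, the
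matrix of $\Theta$ is block triangular by weight. Its diagonal blocks are
integral and invertible modulo $t$, so its determinant is a unit.

The substitution $x\mapsto(Y,Z,\Xi)$ has determinant of order
$\sum c_i+\sum_{i>\ell}\rho_i$. The induced map on $\KK[x]_{\le\delta}$ has that
determinant raised to the power $\binom{\delta+r}{r+1}=S+O(\delta^r)$. Hence, in
the basis of monomials in $x$,
\begin{equation}\label{det1}
\ord\det\Theta=-S\Bigl(\sum c_i+\sum_{i>\ell}\rho_i\Bigr)+O(\delta^r).
\end{equation}

Now choose monomials $x^\epsilon$ forming a basis of $\kk[x]/(\bar Q)$. They form
a basis of the free $\kk[\bar Q]$-module $\kk[x]$. So the products
$x^\epsilon P^\nu$ with $|\epsilon|+2|\nu|\le\delta$ form a basis of
$\KK[x]_{\le\delta}$. The transition matrix to the monomials in $x$ is block
triangular by degree, with diagonal blocks invertible over $\oo$. Passing to this
basis therefore does not change $\ord\det\Theta$.

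Every $(x^\epsilon P^\nu)\circ\varphi$ lies in $t^{-C}\oo[[u]]$, with $C$
independent of $\delta$. By \eqref{coeff} and \eqref{moments},
\begin{equation}\label{det2}
\ord\det\Theta\ge S\Bigl(2\sum_{i\le\ell}\rho_i-\tfrac12\sum c_i\Bigr)-O(\delta^r).
\end{equation}
Compare \eqref{det1} with \eqref{det2} and let $\delta\to\infty$. We get
$2\sum_{i\le\ell}\rho_i+\sum_{i>\ell}\rho_i\le-\frac12\sum c_i\le0$.
\end{proof}

\section{Proof of Theorem \ref{Cthm}}

We use the Deligne--Katz estimate \cite{K}. Suppose
$G\in\mathbb F_q[x_1,\dots,x_k]$ has degree $d$ prime to $p$, and the critical
locus of its leading form has codimension $r'$. Then, for every nontrivial
additive character $\bar\psi$,
\begin{equation}\label{katz}
q^{-k}\sum_{x\in\mathbb F_q^k}\bar\psi(G(x))\ll_{k,d}q^{-r'/2}.
\end{equation}

The function $S_f$ is multiplicative, and
$\prod_{p^m\|N}Cm^n\ll N^\varepsilon$. So it suffices to prove the bound on
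$\sigma(f)$, which handles each fixed prime by Theorem~\ref{A}(2), together with
uniform bounds for large $p$. The case $m=1$ follows from \eqref{katz}.

A general $r$-dimensional subspace $\Pi$ meets the critical locus of $f_d$ only
at $0$. So there are $r$ linear combinations of the partial derivatives of $f$
whose parts of degree $d-1$ have no common zero on $\Pi\setminus\{0\}$. By
B\'ezout's theorem, they generate an ideal of colength at most $(d-1)^r$ at every
point of every translate of $\Pi$.

If $d\ge4$, Theorem~\ref{B} therefore applies with $M=d-1$. This proves (2), and
(1) for $d\ge4$.

From now on let $d=3$. Let $v$ be integral with $v(J)\ge g\ge1$, and apply
Lemma~\ref{param} in linear coordinates. Write $b_1\le\dots\le b_r$ for the type
of the resulting box $\varphi$. Let $P$ be the $r$ combinations of partial
derivatives chosen above, composed with $\mathsf j$.

Adjoin $t^{1/2}$ if $g$ is odd, and use it as the uniformizer. Apply
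Lemma~\ref{quadrics} to the polynomials $t^{-g}P(t^{g/2}x)$ and the box
$t^{-g/2}\varphi$. In the original normalization $\rho_i=g/2-b_i$, so we obtain
\begin{equation}\label{cubic}
\sum_{i=1}^r\Bigl(b_i-\tfrac12(b_i-g/2)_+\Bigr)\ge\frac{rg}2,
\qquad \#\{i:b_i\ge g/2\}\ge\frac r2 .
\end{equation}
By \eqref{shape}, inequality \eqref{key} now holds with $M=2$. Hence
$\sigma(f)\ge r/3$. Now let $p$ be large and $m\ge2$.

\smallskip
\emph{The case $m=3R$.} Here $g=2R$ and $w=R$. By \eqref{sp1} and
Lemma~\ref{res}, $E(z)\ll m^nq^{-rm/3}$ uniformly. This completes (1).

\smallskip
\emph{The case $m=3R-1$.} Here $g=2R-1$ and $g-w=R$. An integer $b_i\ge g/2$ is at
least $R$, so its term in \eqref{shape} exceeds its term in \eqref{cubic} by
$1/4$. Therefore $A(v)-\frac12D_w(v)\ge rg/2+r/8$, and uniformly
\[
E(z)\ll m^nq^{-r(m/3-1/24)}.
\]

\smallskip
\emph{The case $m=3R+1$.} Let $I_B$ be the integral of $\psi(zf)$ over a coset $B$
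of $\pi^R\OO^n$, and suppose $I_B\ne0$. By the proof of Lemma~\ref{phase}, $B$
contains a point $x$ with $\ord\nabla f(x)\ge2R$. Diagonalize the Hessian at $x$
over $\OO$. Let $e_1,\dots,e_j$ be those of its exponents that are less than $R$.
For $h\in\OO^n$ we then have
\[
zf(x+\pi^Rh)=zf(x)+\sum_{i\le j}a_i\pi^{e_i-R-1}h_i^2+\pi^{-1}G(h).
\]
Here the $a_i$ are units, and $G\in\OO[h]$ is a cubic polynomial whose leading
form is a unit multiple of $f_3$.

For $i\le j$ we have $R+1-e_i\ge2$. So the integral of
$\psi(a_i\pi^{e_i-R-1}h_i^2)$ vanishes on each nonzero residue class, and has
absolute value $q^{-(R+1-e_i)/2}$ on $\pi\OO$. What remains is the normalized sum
of $\psi(\pi^{-1}G)$ over the subspace $h_1=\dots=h_j=0$ of $\mathbb F_q^n$.

The critical locus of the restriction of $f_3$ to this subspace is a cone.
Imposing $j$ more homogeneous equations puts it inside the critical locus of
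$f_3$. So it has dimension at most $n-r+j$, and codimension at least $r-2j$ in the
subspace. By \eqref{katz}, or trivially if $r\le 2j$,
\[
I_B\ll q^{-nR-D_R(x)/2-j/2-(r-2j)_+/2}\le q^{-nR-D_R(x)/2-r/4}.
\]

The set $B\cap\{\ord\nabla f\ge2R\}$ has measure $q^{-nR-D_R(x)}$, and $D_R$ is
constant on $B$. Sum over $B$, then apply Lemma~\ref{res} and \eqref{key} with
$g=2R$, $w=R$ and $M=2$. Uniformly,
\[
E(z)\ll q^{-r/4}\int_{\ord J\ge2R}q^{D_R/2}\ll m^nq^{-rR-r/4}
=m^nq^{-r(m/3-1/12)}.
\]

For $m\le4$ the full exponent $r/3$ is known \cite{CN}. This gives the first bound
in (3). Finally $N_1^7N_2^5$ divides $N$, so
$N_1^{1/12}N_2^{1/24}\le N^{1/84}$, and $\frac13-\frac1{84}=\frac9{28}$.\qed

\end{document}
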